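\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\G}{\mathcal G}
\newcommand{\aGW}{\alpha_{\rm GW}}
\newcommand{\aLLZ}{\alpha_{\rm LLZ}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Almost Inverse-Linear Gains over Threshold Rounding at Bounded Degree,
and the Exact Order for Max-Cut and Max 2-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
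Gaussian threshold rounding for Boolean 2-CSPs can often be improved if no
variable appears in more than $d$ constraints. Ghosh~\cite{Gho26} proved a gain
of $\Omega(1/d^2)$ under a regularity condition, and a gain of $\Omega(1/d)$ for
Max 2-SAT. For Max-Cut, the best possible gain was known to lie between
$\Omega(1/(d\log d))$ and, under the Unique Games Conjecture,
$O(\log^2d/d)$~\cite{BGH26}.

We raise the inverse-square gain to $d^{-1}\exp(-O(\sqrt{\log d}))$ under the
same hypotheses. For weighted Max-Cut and Max-2-Lin(2), we attain the ratio
$\aGW+\Omega(1/(d\sqrt{\log\log d}))$. Assuming the Unique Games Conjecture and
$\mathsf{NP}\not\subseteq\mathsf{BPP}$, we show that this last gain is optimal
up to a constant factor, and so is the gain of $\Omega(1/d)$ for Max 2-SAT.
\end{abstract}

\tableofcontents

\section{Introduction}

In a weighted Boolean 2-CSP we are given variables with labels $\pm1$ and a list
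of positively weighted predicates, each reading at most two variables. The goal
is to satisfy as much weight as possible, and $\opt$ is the most that can be
satisfied. Max-2-Lin(2) allows the equations $x_ix_j=\pm1$, Max-Cut allows only
$x_ix_j=-1$, and Max 2-SAT allows clauses of length at most two.

Threshold rounding projects a Gaussian vector onto the directions supplied by a
semidefinite program (SDP) and compares each projection with a threshold. It
attains the ratio $\aGW\simeq0.87857$ for Max-Cut~\cite{GW95} and
$\aLLZ\simeq0.94017$ for Max 2-SAT~\cite{LLZ02,BHZ24}. The Unique Games
Conjecture (UGC) implies that it is NP-hard to beat either
constant~\cite{KKMO07,MOO10,Aus07,BHZ24}.

Both constants can be beaten on instances of \emph{occurrence degree} at most
$d$, where each variable belongs to at most $d$ constraints. How large is the
gain as a function of $d$? Ghosh~\cite[Theorems~1.1 and~1.2]{Gho26} obtained
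$\Omega(1/d^2)$ whenever the nearly tight constraints have \emph{regular
boundary geometry}. Our first two theorems keep his hypotheses and replace
$d^{-2}$ by $d^{-1-o(1)}$. Since $d$ is only an upper bound, we assume
throughout that $d\ge3$.

\begin{theorem}[Ratio for languages regular near equality]\label{thm:ratio}
Let a Boolean 2-CSP language be regular near equality at $0<\alpha<1$
(Definition~\ref{def:near}) for an efficiently implementable baseline. Weighted
instances of occurrence degree at most $d$ can be approximated in randomized
polynomial time with expected ratio
\[
 \alpha+d^{-1}\exp\bigl(-B\sqrt{\log d}\bigr),
\]
where $B$ depends only on $\alpha$ and the regularity parameters.
\end{theorem}

The additive version concerns a single rule and any feasible SDP solution. Here
the weights sum to one, and $w_{\rm bin}$ is the weight of the binary
constraints.

\begin{theorem}[Additive gain]\label{thm:add}
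Consider a weighted Boolean 2-CSP of occurrence degree at most $d$, a feasible
SDP solution, and a Gaussian threshold rule of expected value $a$. Suppose the
binary constraints have regular boundary geometry (Definition~\ref{def:reg}).
An assignment of expected value at least
$a+w_{\rm bin}\,d^{-1}\exp(-B\sqrt{\log d})$ can be found in randomized
polynomial time, where $B$ depends only on the geometry parameters.
\end{theorem}

For parity constraints the same update does better, provided that we round the
degree-four sum-of-squares relaxation.

\begin{theorem}[Max-Cut and Max-2-Lin(2)]\label{thm:cut}
Weighted Max-2-Lin(2) of occurrence degree at most $d$ can be approximated in
randomized polynomial time with expected ratio
$\aGW+\Omega\bigl(1/(d\sqrt{\log\log d})\bigr)$.
\end{theorem}

The iterated logarithm is necessary.

\begin{theorem}[Matching hardness]\label{thm:hard}
Assume UGC and $\mathsf{NP}\not\subseteq\mathsf{BPP}$. For an absolute constant
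$B$ and all large $d$, no randomized polynomial-time algorithm has expected ratio
\begin{enumerate}
\item[(a)] $\aGW+B/(d\sqrt{\log\log d})$ for Max-Cut on unweighted simple graphs
of degree at most $d$, or
\item[(b)] $\aLLZ+B/d$ for weighted Max 2-SAT of occurrence degree at most $d$.
\end{enumerate}
\end{theorem}

Together with the Max 2-SAT algorithm of~\cite{Gho26}, these theorems give the
optimal ratios under the two assumptions:
\[
 \aGW+\Theta\Bigl(\frac1{d\sqrt{\log\log d}}\Bigr)\ \text{ for Max-Cut},
 \qquad
 \aLLZ+\Theta\Bigl(\frac1d\Bigr)\ \text{ for Max 2-SAT}.
\]
They also show that the power of $d$ in Theorems~\ref{thm:ratio}
and~\ref{thm:add} is best possible (Section~\ref{sec:sat}). We do not know
whether the factor $\exp(-B\sqrt{\log d})$ is. A proof of UGC has been
announced~\cite{Ope26}, but we keep it as a hypothesis. Running times are in the
real-arithmetic model of~\cite{Gho26}, with unit cost also for evaluating the
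normal density. They are polynomial in the input size, uniformly in $d$.

\subsection{Prior Work and Comparison of Guarantees}

The gain for Max-Cut rose from $\Omega(1/d^4)$~\cite{FKL02} through
$\Omega(1/d^3)$~\cite{Flo16} and $\Omega(1/(d^2\log d))$~\cite{HK23} to
$\Omega(1/(d\log d))$~\cite{BGH26}. Gains over threshold rounding for other
binary predicates were obtained in~\cite{GHL26} and improved in~\cite{Gho26}. In
the other direction, Trevisan's degree reduction~\cite{Tre01} limits the gain
over a hardness threshold to $O(1/\sqrt d)$. For Max-Cut this was lowered to
$O(\log^2d/d)$ in~\cite{BGH26}. Table~\ref{tab} compares these bounds with ours.

\begin{table}[htbp]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\hline
Setting & Earlier bound & This paper\\ \hline
Regular geometry, algorithm & $\Omega(1/d^2)$~\cite{Gho26}
 & $d^{-1}\exp(-O(\sqrt{\log d}))$\\
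Max-Cut, algorithm & $\Omega(1/(d\log d))$~\cite{BGH26}
 & $\Omega(1/(d\sqrt{\log\log d}))$\\
Max-Cut, hardness & $O(\log^2d/d)$~\cite{BGH26}
 & $O(1/(d\sqrt{\log\log d}))$\\
Max 2-SAT, hardness & $O(1/\sqrt d)$~\cite{Tre01,Aus07} & $O(1/d)$\\ \hline
\end{tabular}
\caption{Bounds on the gain over the baseline at occurrence degree $d$.}
\label{tab}
\end{table}

\subsection{Proof Overview}

\paragraph{Shifting by a polynomial.}
The \emph{frozen vote} $V$ of a variable measures which label its neighbors
prefer when its own score sits at its threshold. It is a constant plus an
average of at most $d$ halfspace indicators. We shift each threshold by a
multiple of $V^{\le k}$, the part of $V$ of Hermite degree at most $k$. The gain
is of order $\|V^{\le k}\|^2/\Lambda$, where $\Lambda\le\sqrt k$ measures how
fast a polynomial of degree $k$ can vary across the boundaries of the halfspaces.

\paragraph{Why can the vote not cancel?}
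Let $R$ be the Gram matrix of the normals. The weight of $V$ at degree $l$ is a
quadratic form in the entrywise power $R^{\circ l}$. When the thresholds differ,
the form is evaluated at a vector with entries of both signs, so its diagonal
gives no lower bound. We prove that
$R^{\circ l}\succeq\boldsymbol\zeta\boldsymbol\zeta^T/d$ for all odd $l$ beyond
$O(\log d)$, with a single vector $\boldsymbol\zeta$ of mean at least $1/2$. At
the price of a factor $d$, this makes all the normals parallel. What remains is
a question about polynomial approximation on the line.

\paragraph{Where the iterated logarithm comes from.}
A nearly tight Max-Cut edge is satisfied with SDP probability about $0.84$, so
its indicator has a nonzero third central moment. We use this skew to show that
an odd power of $R$ can cancel only when the logarithms of certain eigenvalues
shrink by a constant factor. That happens $O(\log\log d)$ times, and the sign
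function has Hermite weight of order $1/\sqrt k$ beyond degree $k$. We also show
that $\Lambda=O(1)$ unless the normals cluster, in which case the vote is much
larger than we need.

\paragraph{Choosing neighbors whose votes cancel.}
For hardness, we split each vertex of a long-code instance into a cloud of
copies. A copy receives its neighbors in correlated groups, designed so that the
first $\Theta(\log\log d)$ odd powers mostly cancel. An assignment can profit
from the split only in clouds that it does not label unanimously. Gaussian
stability estimates show that such clouds cost almost as much as they earn.

\subsection{Comparison of Proof Techniques}

Shifting all thresholds at once by a smoothed vote is the idea of~\cite{BGH26},
which treats parity constraints. That paper and~\cite{HK23} use the odd powers of
$R$ beyond $\Theta(\log d)$, where negative entries are negligible. The analysis
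in~\cite{BGH26} loses a factor $\sqrt{\log d}$ there and another in bounding
interference. We reduce the first to $\sqrt{\log\log d}$ and remove the second.
Frozen votes for general predicates, random activation, and the passage from an
additive gain to a ratio are taken from~\cite{Gho26}.

For even powers, a rank-one lower bound is due to Vyb\'iral~\cite{Vyb20}; see
also~\cite{Kha21}. Our version for odd powers combines their rank argument with
the ``pretty good measurement''~\cite{HW94} and an entropy increment of the kind
used for random walks~\cite{BDKY15}.

The use of clouds follows~\cite{Tre01}. The idea of combining the stability of
nearly optimal cuts with a union bound that depends on the deficit comes
from~\cite{BGH26}. We add the correlated groups, and we compare an assignment
with its cloud averages, which avoids logarithmic losses.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:shift}
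analyzes the update. Theorems~\ref{thm:ratio} and~\ref{thm:add} are proved in
Section~\ref{sec:reg}, Theorem~\ref{thm:cut} in Section~\ref{sec:cut}, and
Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $|\vv q|$ for Euclidean length and $\|S\|$ for the $L^2$ norm under the
standard Gaussian measure. For matrices, $\circ$ is the entrywise product,
$\ip AB=\tr(A^TB)$, and $\|A\|_F^2=\ip AA$. The normal density and distribution
function are $\phi$ and $\Phi$. Logarithms are natural, and $X\lesssim Y$ means
$X=O(Y)$. Implicit constants may depend on the regularity parameters and $\alpha$
in Sections~\ref{sec:shift} and~\ref{sec:reg}. Elsewhere they are absolute.

\subsection{Instances, Relaxation, and Rounding}

We use the setting of~\cite{Gho26}. A constraint $C$ has a predicate $f_C$ with
values in $\{0,1\}$ and a weight $w_C$, with $\sum_Cw_C=1$. We write $C=ij$, and
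call $C$ binary, if it depends on both $x_i$ and $x_j$. With $i$ listed first,
put $\delta_{iC}(y)=f_C(1,y)-f_C(-1,y)$ and
$m_C=\delta_{iC}(1)-\delta_{iC}(-1)$. The number $m_C$ is the same at both
endpoints, and $|m_C|\in\{1,2\}$.

An SDP solution consists of unit vectors $\vv v_0,\dots,\vv v_n$ obeying all
signed $\ell_2^2$ triangle inequalities. The payoff $s_C\in[0,1]$ is the mean of
$f_C$ for labels with biases $\xi_i=\ip{\vv v_0}{\vv v_i}$ and product moment
$\ip{\vv v_i}{\vv v_j}$. The maximum of $s=\sum_Cw_Cs_C$ is at least $\opt$. Let
$\vv u_i$ be the unit vector along $\vv v_i-\xi_i\vv v_0$, or a fresh orthogonal
direction if $|\xi_i|=1$. For a standard Gaussian $\vv g$, the scores
$z_i=\ip{\vv u_i}{\vv g}$ have correlations $r_{ij}=\ip{\vv u_i}{\vv u_j}$.

A \emph{rule} either fixes the label $y_i$ or names a threshold $t_i$ and sets
$y_i=1$ exactly when $z_i>t_i$. It satisfies $C$ with some probability $a_C$. A
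\emph{baseline} is a random rule, chosen before $\vv g$, and $\bar a_C$ is the
mean of $a_C$. Some of its rules are \emph{designated}. The baseline is
efficiently implementable if rules can be sampled, and designated rules
recognized, in polynomial time.

\subsection{Boundary Geometry and Frozen Votes}

For $C=ij$ with finite thresholds and $|r_{ij}|<1$, the oriented normal and
threshold at $i$ are
\[
 \vv e_{iC}=\sgn(m_C)\frac{\vv u_j-r_{ij}\vv u_i}{\sqrt{1-r_{ij}^2}},\qquad
 \tau_{iC}=\sgn(m_C)\frac{t_j-r_{ij}t_i}{\sqrt{1-r_{ij}^2}}.
\]

\begin{definition}[\cite{Gho26}]\label{def:reg}
A collection $\G$ of binary constraints has \emph{regular boundary geometry},
with parameters $t_*\ge0$, $r_*<1$ and $0<\gamma\le1$, if
\begin{enumerate}
\item[(i)] $|t_i|,|t_j|\le t_*$ and $|r_{ij}|\le r_*$ for all $C=ij\in\G$, and
\item[(ii)] $\ip{\vv e_{iC}}{\vv e_{iC'}}\ge-1+\gamma$ whenever $C,C'\in\G$ both
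contain $i$.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{Gho26}]\label{def:near}
A language is \emph{regular near equality} at $\alpha$ for a baseline if there
are constants $\tau,\theta>0$ and $t_*,r_*,\gamma$ for which the following holds
on every instance and every SDP solution with all $|\xi_i|<1$. Each
\emph{slack} $\bar a_C-\alpha s_C$ is nonnegative. The designated rules have
probability at least $\theta$, and on almost all of them the binary constraints
of slack below $\tau$ have regular boundary geometry with parameters
$t_*,r_*,\gamma$.
\end{definition}

Let $\G$ satisfy (i), and let $C=ij\in\G$. If $\vv g$ is moved along $\vv u_i$
until $z_i=t_i$, the score of $j$ becomes $z_j^{[i]}=z_j-r_{ij}(z_i-t_i)$, and
\begin{equation}\label{eq:frozen}
 z_j^{[i]}-t_j=\sgn(m_C)\sqrt{1-r_{ij}^2}\,
 \bigl(\ip{\vv e_{iC}}{\vv g}-\tau_{iC}\bigr).
\end{equation}
Call the resulting label $y_j^{[i]}$. Put $w_i=\sum_{C\in\G,\,C\ni i}w_C|m_C|$
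and $p_{iC}=w_C|m_C|/w_i$. The normalized frozen vote $V_i$ is defined by
\[
 w_iV_i=\sum_{C\text{ unary at }i}w_C\bigl(f_C(1)-f_C(-1)\bigr)
 +\sum_{C=ij\in\G}w_C\,\delta_{iC}(y_j^{[i]}).
\]
By \eqref{eq:frozen}, it almost surely has the form
\begin{equation}\label{eq:vote}
 V=b+\sum_{j=1}^mp_j\ind{\ip{\vv e_j}{\vv g}\ge\tau_j},
 \qquad m\le d,\quad p_j>0,\quad\sum_jp_j=1,
\end{equation}
with weights $p_{iC}$, unit normals $\vv e_{iC}\perp\vv u_i$, and thresholds
bounded in absolute value by $\tau_*=2t_*/\sqrt{1-r_*^2}$. We call any function
of the form \eqref{eq:vote} a \emph{vote}, and write
$R_{jk}=\ip{\vv e_j}{\vv e_k}$.

\subsection{The Hermite Expansion of a Vote}

Let $H_l$ be the orthonormal Hermite polynomials. For $l\ge1$, the coefficient of
$H_l$ in $\ind{x\ge\tau}$ is $\omega_l(\tau)=\phi(\tau)H_{l-1}(\tau)/\sqrt l$.
The degree-$l$ part of a vote is
$V^{=l}=\sum_jp_j\omega_l(\tau_j)H_l(\ip{\vv e_j}{\vv g})$, so
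\begin{equation}\label{eq:level}
 \|V^{=l}\|^2=\sum_{j,k}p_j\omega_l(\tau_j)\,p_k\omega_l(\tau_k)\,R_{jk}^l.
\end{equation}
We can evaluate $V^{\le k}=\E V+\sum_{l=1}^kV^{=l}$ in time polynomial in $k$ and
the input size. Every polynomial $S$ of degree at most $k$ satisfies
$\E|\nabla S|^2\le k\|S\|^2$. The classical formula for the covariance of two
threshold indicators at correlation $r$ reads
\begin{equation}\label{eq:cov}
 \sum_{l\ge1}\omega_l(\tau)^2r^l
 =\frac1{2\pi}\int_0^r\frac{e^{-\tau^2/(1+s)}}{\sqrt{1-s^2}}\,ds.
\end{equation}
It has two consequences:
\begin{equation}\label{eq:tail}
 \omega_l(0)^2=\Theta(l^{-3/2})\ \text{ for odd }l,\qquad
 \sum_{l>k}\omega_l(\tau)^2\lesssim k^{-1/2}\ \text{ for all }\tau.
\end{equation}
The first comes from the series for $\arcsin$. For the second, subtract
\eqref{eq:cov} at $r=1-1/k$ from \eqref{eq:cov} at $r=1$.

\subsection{A Coupling of Consecutive Entrywise Powers}\label{sec:coupling}

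For a vote and an integer $M\ge0$, let
$\sigma_M=(\sqrt{p_jp_k}\,R_{jk}^M)_{j,k}$. This matrix is positive semidefinite
of trace one, $\sigma_0$ has rank one, and $\sigma_{M+1}=R\circ\sigma_M$. Take
orthonormal eigenbases $(\boldsymbol\alpha_a)$ of $\sigma_M$ and
$(\boldsymbol\beta_b)$ of $\sigma_{M+1}$, with eigenvalues $\lambda_a$ and
$\lambda'_b$, and put
\[
 P_{ab}=\boldsymbol\beta_b^T\bigl(R\circ\boldsymbol\alpha_a
 \boldsymbol\alpha_a^T\bigr)\boldsymbol\beta_b\ge0.
\]
Since $R$ has unit diagonal, all rows and columns of $P$ sum to one. Also
$\lambda'_b=\sum_a\lambda_aP_{ab}$. The \emph{coupling at step $M$} draws $(a,b)$
with probability $\lambda_aP_{ab}$ and sets $L=m\lambda_a$ and $L'=m\lambda'_b$.
The marginals of $a$ and $b$ are $\lambda$ and $\lambda'$. Hence $0<L,L'\le m$
almost surely, and $L'$ has the law that $L$ has at step $M+1$.

\section{Gain from Polynomial Threshold Shifts}\label{sec:shift}

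\subsection{The Update}

The size of a safe shift depends on how quickly it varies across the boundaries
of the vote. We may cross each boundary in any transversal direction.

\begin{definition}
A pair $(k,\Lambda)$ with $k,\Lambda\ge1$ is \emph{admissible} for a vote if
there are vectors $\vv q_j$ with $\ip{\vv q_j}{\vv e_j}=1$ and $|\vv q_j|\le4$
such that $\sum_jp_j\|\partial_{\vv q_j}S\|\le\Lambda\|S\|$ for every polynomial
$S$ of degree at most $k$.
\end{definition}

The choice $\vv q_j=\vv e_j$ shows that $(k,\sqrt k)$ is always admissible.

The update takes a rule, a collection $\G$ satisfying
Definition~\ref{def:reg}(i), admissible pairs $(k_i,\Lambda_i)$ for the votes
$V_i$, and parameters $\varepsilon,\eta\in(0,1]$. It has three steps.
\begin{enumerate}
\item Draw $\vv g$ and compute the labels $y_i$ given by the rule.
\item At each variable $i$ incident to $\G$, compute the shift
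\[
 S_i=\begin{cases}\varepsilon\sgn(\E V_i)&\text{if }|\E V_i|>2,\\
 (\varepsilon/\Lambda_i)\,V_i^{\le k_i}(\vv g)&\text{otherwise.}\end{cases}
\]
\item Activate each such variable independently with probability $\eta$. An
active variable gets $x_i=1$ if $z_i+S_i>t_i$ and $x_i=-1$ otherwise. All other
variables get $x_i=y_i$.
\end{enumerate}

\begin{theorem}\label{thm:master}
There are $\varepsilon,c>0$, depending only on $t_*$ and $r_*$, for which the
update raises the expected satisfied weight of $\G$ and the unary constraints by
at least
\[
 c\,\eta\sum_iw_i\min\{1,\Gamma_i\},
 \qquad\text{where }\Gamma_i=\|V_i^{\le k_i}\|^2/\Lambda_i.
\]
Every other binary constraint is satisfied with probability at least
$(1-2\eta)a_C$.
\end{theorem}

\subsection{A Bound on Interference}

Errors arise when a neighbor's frozen score is within $O(|S_i|)$ of its
threshold. The width of this slab depends on $\vv g$. We handle the dependence
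by an integration by parts.

\begin{lemma}[A slab of variable width]\label{lem:slab}
Let $S$ be a polynomial, let $\ip{\vv q}{\vv e}=1$, and let $K>0$. For every
$\tau$,
\[
 \E\Bigl[|S|\,\ind{|\ip{\vv e}{\vv g}-\tau|\le K|S|}\Bigr]
 \le16K\|S\|\bigl(|\vv q|\,\|S\|+\|\partial_{\vv q}S\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $G(u,s)=s^2\arctan(u/(K|s|))$ and $G(u,0)=0$. This function is continuously
differentiable, with $|G|\le\pi s^2/2$, $|\partial_sG|\le4|s|$, and
\[
 \partial_uG=\frac{K|s|^3}{K^2s^2+u^2}\ge\frac{|s|}{2K}\ind{|u|\le K|s|}.
\]
Substitute $u=\ip{\vv e}{\vv g}-\tau$ and $s=S(\vv g)$, and put
$X=\|\ip{\vv q}{\vv g}S\|$. Gaussian integration by parts along $\vv q$ gives
\[
 \E\,\partial_uG=\E[\ip{\vv q}{\vv g}G]-\E[\partial_sG\,\partial_{\vv q}S]
 \le\tfrac\pi2X\|S\|+4\|S\|\,\|\partial_{\vv q}S\|.
\]
It also gives
$X^2=|\vv q|^2\|S\|^2+2\E[\ip{\vv q}{\vv g}S\,\partial_{\vv q}S]
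\le|\vv q|^2\|S\|^2+2X\|\partial_{\vv q}S\|$. Hence
$X\le|\vv q|\,\|S\|+2\|\partial_{\vv q}S\|$, and the lemma follows from
$\pi+4\le8$.
\end{proof}

\subsection{Comparing the Predicted Gain with the Errors}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
The last claim holds because, independently of $\vv g$, both endpoints are
inactive with probability at least $1-2\eta$.

\emph{Assign each error to one endpoint.}
Put $\Delta_i=(x_i-y_i)/2$. The payoff of $C=ij\in\G$ changes by
\[
 \Delta_i\delta_{iC}(y_j)+\Delta_j\delta_{jC}(y_i)+m_C\Delta_i\Delta_j.
\]
The prediction $\sum_iw_i\Delta_iV_i$ uses frozen labels in the first two terms
and omits the third. It is exact on unary constraints. Let $\mathcal E_{iC}$ be
the event that $i$ is active, $|z_i-t_i|\le|S_i|$, and
$|z_j^{[i]}-t_j|\le2|S_i|$. If $\Delta_i\ne0$ and $y_j^{[i]}\ne y_j$, then
$|z_j^{[i]}-t_j|\le|z_i-t_i|$, so $\mathcal E_{iC}$ occurs. If both labels
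change, name the endpoints so that $|z_j-t_j|\le|z_i-t_i|$. Then
$|z_j^{[i]}-t_j|\le2|z_i-t_i|$, and again $\mathcal E_{iC}$ occurs. The
prediction is therefore off by at most
$2\sum_iw_i\sum_Cp_{iC}\ind{\mathcal E_{iC}}$.

\emph{Bound the errors.}
The score $z_i$ is independent of $(S_i,z_j^{[i]})$ and has density below $1/2$.
By \eqref{eq:frozen}, with $K=2/\sqrt{1-r_*^2}$,
\[
 \Pr[\mathcal E_{iC}]\le\eta\,
 \E\Bigl[|S_i|\,\ind{|\ip{\vv e_{iC}}{\vv g}-\tau_{iC}|\le K|S_i|}\Bigr].
\]
By Lemma~\ref{lem:slab} and admissibility, $\sum_Cp_{iC}\Pr[\mathcal E_{iC}]$ is
$O(\eta\varepsilon^2)$ if $|\E V_i|>2$. Otherwise it is
$O(\eta\Lambda_i\|S_i\|^2)=O(\eta\varepsilon^2\Gamma_i)$.

\emph{Bound the prediction.}
Integrating over $z_i$ gives
$\E[\Delta_iV_i]=\eta\,\E[(\Phi(t_i)-\Phi(t_i-S_i))V_i]$. The values of $V_i$ lie
in an interval of length one. If $|\E V_i|>2$, then $V_i$ has the sign of $S_i$
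and $|V_i|\ge1$, so $\E[\Delta_iV_i]\ge\eta\varepsilon\phi(t_*+1)$. Otherwise
$|V_i|\le3$, and Taylor's theorem with $|\phi'|\le1/4$ gives
\[
 \E[\Delta_iV_i]\ge\eta\bigl(\phi(t_i)\E[S_iV_i]-\|S_i\|^2\bigr)
 \ge\eta\bigl(\varepsilon\phi(t_*)-\varepsilon^2\bigr)\Gamma_i.
\]
In both cases the term linear in $\varepsilon$ dominates once $\varepsilon$ is a
small enough constant.
\end{proof}

\section{An Almost Inverse-Linear Gain from Regular Geometry}\label{sec:reg}

To use Theorem~\ref{thm:master} we need a lower bound on $\|V^{\le k}\|$. The
angle condition enters only in the next lemma.

\subsection{A Rank-One Bound for Odd Powers}

\begin{lemma}[Odd entrywise powers]\label{lem:odd}
Suppose a vote has $R_{jk}\ge-1+\gamma$ for all $j,k$. There is a vector
$\boldsymbol\zeta\in[-1,1]^m$ with $\sum_jp_j\zeta_j\ge1/2$ such that, for every
odd $l\ge1+4\gamma^{-1}\log m$ and all real $c_1,\dots,c_m$,
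\[
 \sum_{j,k}c_jc_kR_{jk}^l\ge\frac1m\Bigl(\sum_jc_j\zeta_j\Bigr)^2.
\]
\end{lemma}

\begin{proof}
\emph{Find a step that adds little entropy.}
The entropy $-\sum_a\lambda_a\log\lambda_a$ of $\sigma_M$ is zero at $M=0$ and
never exceeds $\log m$. Its increment at step $M$ is $\E\log(L/L')$. Fix
$M\le2\gamma^{-1}\log m$ at which the increment is at most $\gamma/2$, and put
$A=\sigma_M^{1/2}$. Since $\|\sigma_{M+1}^{1/2}\|_F=1$, Jensen's inequality gives
\[
 \|R\circ A\|_F\ge\ip{R\circ A}{\sigma_{M+1}^{1/2}}
 =\sum_{a,b}P_{ab}\sqrt{\lambda_a\lambda'_b}=\E\sqrt{L'/L}\ge e^{-\gamma/4}.
\]
The numbers $A_{jk}^2$ sum to one, so
$\sum_{j,k}A_{jk}^2(1-R_{jk}^2)\le\gamma/2$. The angle condition gives
$1-R_{jk}^2\ge\gamma(1-R_{jk})$. Hence $\sum_{j,k}A_{jk}^2R_{jk}\ge1/2$.

\emph{Map one tensor power to the next.}
Let $\vv a_j$ be the $j$th column of $A$ divided by $\sqrt{p_j}$. These are unit
vectors with $\ip{\vv a_j}{\vv a_k}=R_{jk}^M$. Let $X$ be the linear isometry
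sending the $k$th coordinate vector $\boldsymbol\delta_k$ of $\mathbb R^m$ to
$\boldsymbol\delta_k\otimes\vv e_k$, and define
\[
 \zeta_j=\ip{\vv a_j\otimes\vv e_j}{X\vv a_j}=\frac1{p_j}\sum_kA_{jk}^2R_{jk}.
\]
Then $|\zeta_j|\le1$ and $\sum_jp_j\zeta_j\ge1/2$.

\emph{Use the rank.}
Write $l=2M+1+2h$ with $h\ge0$, and consider
\[
 W=\sum_jc_j\bigl(\vv a_j\otimes\vv e_j\otimes\vv e_j^{\otimes h}\bigr)
 \bigl(\vv a_j\otimes\vv e_j^{\otimes h}\bigr)^T.
\]
We have $\|W\|_F^2=\sum_{j,k}c_jc_kR_{jk}^l$ and
$\ip{X\otimes I}W=\sum_jc_j\zeta_j$. As $X\otimes I$ has operator norm one,
$|\ip{X\otimes I}W|$ is at most the sum of the singular values of $W$. That sum
is at most $\sqrt m\,\|W\|_F$, because $W$ has rank at most $m$.
\end{proof}

\subsection{The Low-Degree Part of a Vote}

Because $\boldsymbol\zeta$ does not depend on $l$, the resulting lower bounds at
different degrees come from the Hermite coefficients of one function on the
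line. That function is constant on a half-line, which makes it hard to
approximate by polynomials.

\begin{lemma}[Main estimate for regular votes]\label{lem:regular}
Suppose a vote has $R_{jk}\ge-1+\gamma$ and $|\tau_j|\le\tau_*$. For some
$k=\exp(O(\sqrt{\log d}))$ depending only on $d,\gamma,\tau_*$, we have
$\|V^{\le k}\|^2\ge d^{-1}\exp(-O(\sqrt{\log d}))$.
\end{lemma}

\begin{proof}
\emph{Pass to one dimension.}
Take $\boldsymbol\zeta$ from Lemma~\ref{lem:odd}, put
$N=\lceil1+4\gamma^{-1}\log d\rceil$, and let
\[
 F(x)=\tfrac12\sum_jp_j\zeta_j\bigl(\ind{x\ge\tau_j}-\ind{-x\ge\tau_j}\bigr).
\]
This function is odd and bounded by $1/2$, and it equals a constant $\mu\ge1/4$
for $x>\tau_*$. Its Hermite coefficient at an odd degree $l$ is
$\sum_jp_j\zeta_j\omega_l(\tau_j)$. Put $\delta=\|F-F^{\le N}\|$. By
\eqref{eq:level}, Lemma~\ref{lem:odd} and \eqref{eq:tail},
\[
 \|V^{\le k}\|^2\ge\frac1d\sum_{N<l\le k}\|F^{=l}\|^2
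 \ge\frac1d\bigl(\delta^2-O(k^{-1/2})\bigr).
\]
It therefore suffices to show that $\delta\ge\exp(-O(\sqrt N))$.

\emph{Extrapolate from the constant part.}
The polynomial $G=F^{\le N}-\mu$ has $\|G\|\le1$ and $G(0)=-\mu$. On
$J=[\tau_*,\tau_*+1]$ with Lebesgue measure, $\|G\|_{L^2(J)}\lesssim\delta$. On
$I=[0,\tau_*+1]$ the Gaussian density is bounded below, so for every $h\ge1$,
\[
 \sup_I|G^{(h)}|\lesssim\|G^{(h)}\|+\|G^{(h+1)}\|\le2N^{(h+1)/2}.
\]
The Taylor polynomial $G_h$ of $G$ at zero, of degree $h-1$, thus has error
\[
 \epsilon_h=\sup_I|G-G_h|\lesssim\sqrt N\bigl(e(\tau_*+1)\sqrt N/h\bigr)^h.
\]
The values at zero of the orthonormal Legendre polynomials of $J$ grow at most
exponentially with the degree. Expanding $G_h$ in them gives a constant
$B=B(\tau_*)$ with
\[
 \tfrac14\le|G_h(0)|\le B^h\|G_h\|_{L^2(J)}
 \le B^h\bigl(O(\delta)+\epsilon_h\bigr).
\]
For $h=\lceil B'\sqrt N\rceil$ with a large enough constant $B'$, we have
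$B^h\epsilon_h\le1/8$. Then $\delta\gtrsim B^{-h}$.
\end{proof}

\subsection{From the Vote Estimate to the Guarantees}

\begin{proof}[Proof of Theorems~\ref{thm:add} and~\ref{thm:ratio}]
Let $\G$ have regular boundary geometry and weight $w_\G$. Run the update with
the pair $(k,\sqrt k)$ at every variable, with $k$ from Lemma~\ref{lem:regular}.
This takes polynomial time, since $d$ need not exceed the input size. As
$\sum_iw_i\ge2w_\G$, Theorem~\ref{thm:master} gives a gain of at least
$\eta\Gamma w_\G$, where $\Gamma=d^{-1}\exp(-O(\sqrt{\log d}))\le1$. Taking all
binary constraints and $\eta=1$ proves Theorem~\ref{thm:add}.

For Theorem~\ref{thm:ratio}, assume $\tau\le1$. Delete unsatisfiable predicates
and renormalize, so that $\opt\ge1/4$. Let $\delta$ be a small multiple of
$\Gamma$. Mixing a nearly optimal Gram matrix with a little of the identity gives
a solution with $s\ge\opt-\delta$ and all $|\xi_i|<1$. By sampling the baseline,
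estimate all slacks to within $\tau/4$, with failure probability at most
$\delta$. Let $\G$ consist of the binary constraints of estimated slack below
$\tau/2$.

If the estimates are correct, $\G$ is regular on the designated rules and every
other binary constraint has slack at least $\tau/4$. Sample a fresh rule. Run the
update with $\eta=\tau/16$ if the rule is designated, and otherwise use its
labels unchanged. The omitted binary constraints keep slack at least $\tau/8$.
The expected value is therefore at least
$\alpha\opt+c\Gamma w_{\rm bin}-2\delta$, with $c=\theta\tau/16$.

Optimizing only the constraints that are not binary gives at least
$\opt-w_{\rm bin}$. Return the better of the two assignments. Averaging their
bounds with weights $1$ and $c\Gamma$ gives
\[
 \frac{(\alpha+c\Gamma)\opt-2\delta}{1+c\Gamma}
 \ge\bigl(\alpha+\Omega(\Gamma)\bigr)\opt.\qedhere
\]
\end{proof}

\section{Parity Constraints}\label{sec:cut}

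\subsection{The Degree-Four Relaxation}

A degree-four pseudoexpectation is a linear functional $\pE$ on polynomials of
degree at most four, taken modulo $x_i^2=1$, such that $\pE1=1$ and
$\pE P^2\ge0$ whenever $\deg P\le2$. Optimizing over these functionals is an SDP
of polynomial size. Choose unit vectors with
$\ip{\vv u_i}{\vv u_j}=\pE x_ix_j$, and set all thresholds to zero.

For an equation $C$ of the form $x_ix_j=b_C$, put $\rho_C=b_Cr_{ij}$. Then
$m_C=2b_C$, $s_C=(1+\rho_C)/2$ and $a_C=1-\arccos(\rho_C)/\pi$. The quotient
$a_C/s_C$ takes its minimum $\aGW$ only at $\rho_*\simeq0.689$, and it tends to
infinity as $\rho_C\to-1$. Let $\G=\{C:0.5\le\rho_C\le0.9\}$. Outside $\G$ we have
$a_C\ge(\aGW+\tau)s_C$ for an absolute constant $\tau>0$.

Fix a variable $i$ and its vote, all of whose thresholds are zero. For each
$C=ij\in\G$, let
\[
 Y_C=\frac{\rho_C-b_Cx_ix_j}{\sqrt{1-\rho_C^2}}.
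\]
Index these polynomials as $Y_1,\dots,Y_m$, as in \eqref{eq:vote}. Because
$x_i^2=1$, a quadratic in the $Y_j$ is a quadratic in the labels, so $\pE$ is
nonnegative on its square. We have
\begin{equation}\label{eq:Y}
 \pE Y_jY_k=R_{jk},\qquad\pE Y_j^3\ge1,\qquad Y_j^2\le19,\qquad R_{jk}\ge-1/3.
\end{equation}
The first follows by expanding both sides. The second holds because
$\pE Y_C^3=2\rho_C/\sqrt{1-\rho_C^2}$. The third holds at both values of $Y_j$,
so $19-Y_j^2$ is the square of an affine function of $Y_j$. For the fourth, the
product $(1-b_Cx_ix_j)(1-b_{C'}x_ix_k)$ is a quarter of its own square. Its
pseudoexpectation is therefore nonnegative, which gives
\[
 \pE Y_CY_{C'}\ge-\sqrt{\frac{(1-\rho_C)(1-\rho_{C'})}{(1+\rho_C)(1+\rho_{C'})}}
 \ge-\frac13.
\]

\subsection{Skew Prevents Cancellation}

Put $Q(l)=\sum_{j,k}p_jp_kR_{jk}^l$, so that $\|V^{=l}\|^2=\omega_l(0)^2Q(l)$.
The third moment in \eqref{eq:Y} limits the number of odd degrees at which $Q$
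can be small.

\begin{lemma}[Few odd powers cancel]\label{lem:skew}
For all but $O(\log\log d)$ integers $M\ge0$, we have $Q(2M+3)\gtrsim1/m$.
\end{lemma}

\begin{proof}
\emph{Count the steps with many steep drops.}
In the coupling of Section~\ref{sec:coupling}, call a pair $(a,b)$ \emph{steep}
if $e^5+L>(e^5+L')^{3/2}$. Let $\varphi(s)=\log\log(e^5+s)$ and
$F(s)=s\varphi(s)$. For $s\ge0$ we have $0\le s\varphi'(s)\le1/5$ and
$s|\varphi''(s)|\le2\varphi'(s)$, so $F$ is convex. Since $P$ is doubly
stochastic and $\sum_aP_{ab}(\lambda_a-\lambda'_b)=0$,
\[
 \E\varphi(L)-\E\varphi(L')
 =\frac1m\sum_{a,b}P_{ab}\bigl[F(L)-F(L')-F'(L')(L-L')\bigr].
\]
Every bracket is nonnegative. For a steep pair it equals
\[
 L\bigl(\varphi(L)-\varphi(L')\bigr)-L'\varphi'(L')(L-L')
 \ge L\bigl(\log\tfrac32-\tfrac15\bigr)\ge L/5.
\]
Thus each step lowers $\E\varphi(L)$ by at least $\Pr[\text{steep}]/5$. This
potential lies in $[0,\varphi(d)]$. With $\epsilon=10^{-3}$, all but
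$O(\log\log d)$ steps therefore have $\Pr[\text{steep}]\le\epsilon$. Fix such a
step, and write $\sigma=\sigma_M$ and $\sigma'=\sigma_{M+1}$.

\emph{Remove the steep pairs.}
Let $Y=\operatorname{diag}(Y_1,\dots,Y_m)$. On matrices whose entries have degree
at most two in the $Y_j$, the form $\pE\ip W{W'}$ is positive semidefinite. Let
$\tn W=(\pE\|W\|_F^2)^{1/2}$ be its seminorm. For a real matrix $A$ we have
$\tn{AW}\le\|A\|_{\rm op}\tn W$. If the entries of $W$ are linear, then
$\tn{YW}\le\sqrt{19}\,\tn W$, because $(19-Y_j^2)W_{jk}^2$ is the square of a
quadratic.

Put $U=Y\sigma^{1/2}$. Its entries in the two eigenbases satisfy
\begin{equation}\label{eq:entries}
 \pE\bigl(\boldsymbol\beta_b^TU\boldsymbol\alpha_a\bigr)^2=\lambda_aP_{ab}.
\end{equation}
For an integer $h\ge0$, let $\Pi'_h$ project onto the $\boldsymbol\beta_b$ with
$\epsilon2^h\le m\lambda'_b<\epsilon2^{h+1}$. Let $\Pi_h$ project onto the
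$\boldsymbol\alpha_a$ with $m\lambda_a\le(e^5+2^{h+1})^{3/2}$. The matrix
$\bar U=\sum_h\Pi'_hU\Pi_h$ is obtained from $U$ by deleting some of these
entries. A deleted pair is steep or has $L'<\epsilon$, and
$\Pr[L'<\epsilon]\le\epsilon$. By \eqref{eq:entries},
$\tn{U-\bar U}^2\le2\epsilon$ and $\tn{\bar U}\le\tn U=1$.

\emph{Test against the third moment.}
By \eqref{eq:Y}, $\pE\ip U{YU}=\sum_jp_j\pE Y_j^3\ge1$. As $Y$ is symmetric,
\[
 \pE\ip{\bar U}{Y\bar U}=\pE\ip U{YU}-\pE\ip{U-\bar U}{Y(U+\bar U)}
 \ge1-2\sqrt{38\epsilon}\ge\tfrac12.
\]
Invert $\sigma'$ on its range, and put $N_h=\sigma'^{-1/2}\Pi'_hU\Pi_h$ and
$N=\sum_hN_h$. Then $\bar U=\sigma'^{1/2}N$. Moreover
$\tn{\sigma'^{1/2}Y\sigma'^{1/2}}^2=\sum_{j,k}(\sigma'_{jk})^2R_{jk}=Q(2M+3)$.
Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
 \tfrac12\le\pE\ip{\sigma'^{1/2}Y\sigma'^{1/2}}{NN^T}
 \le Q(2M+3)^{1/2}\,\tn{NN^T}.
\end{equation}

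\emph{Sum over the scales.}
By \eqref{eq:entries},
$\tn{N_h}^2\le\operatorname{rank}\Pi'_h\le m/(\epsilon2^h)$. Multiply $N_h$ on the
left by the three factors of
$N_h^T=(\Pi_h\sigma^{1/2})\,Y\,(\Pi'_h\sigma'^{-1/2})$, one at a time. This gives
\[
 \tn{N_h^TN_h}^2\le\frac{(e^5+2^{h+1})^{3/2}}m\cdot19\cdot
 \frac m{\epsilon2^h}\cdot\frac m{\epsilon2^h}\lesssim m\,2^{-h/2}.
\]
The projections $\Pi'_h$ are mutually orthogonal, so $N^TN=\sum_hN_h^TN_h$. Also
$\|NN^T\|_F^2=\|N^TN\|_F^2$ as polynomials. The triangle inequality yields
$\tn{NN^T}\lesssim\sqrt m$, and \eqref{eq:cs} completes the proof.
\end{proof}

\subsection{Spread Normals and Clustered Normals}

The pair $(k,\sqrt k)$ would now give a gain of order $1/(d\log\log d)$. A better
choice of transversal directions removes the factor $\sqrt k$.

\begin{lemma}[Choice of the shift]\label{lem:spread}
For a vote with zero thresholds that satisfies \eqref{eq:Y}, we can find in
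polynomial time an admissible pair $(k',\Lambda)$ with $k'=O(\log\log d)$ and
$\|V^{\le k'}\|^2/\Lambda\gtrsim1/(d\sqrt{\log\log d})$.
\end{lemma}

\begin{proof}
Let $k=\lceil B\log\log d\rceil$ for a large constant $B$. By
Lemma~\ref{lem:skew}, at least $k/4$ odd degrees up to $k$ have $Q\gtrsim1/d$. By
\eqref{eq:tail}, $\|V^{\le k}\|^2\gtrsim1/(d\sqrt k)$.

Put $l=10k+1$. If $Q(l)\ge3^{-l}$, choose the pair $(l,\sqrt l)$. It gives
$\|V^{\le l}\|^2/\sqrt l\gtrsim l^{-2}3^{-l}\gtrsim1/d$, since $3^l$ is
polylogarithmic in $d$. Suppose instead that $Q(l)<3^{-l}$. We show that $(k,17)$
is admissible.

\emph{Rule out a cluster.}
The matrix $\sum_jp_j\vv e_j\vv e_j^T$ has trace one. Its eigenvectors of
eigenvalue above $1/k$ span a space $E$ of dimension at most $k$. Let
$\vv e_j^\perp$ be the projection of $\vv e_j$ onto $E^\perp$, and let
$J=\{j:|\vv e_j^\perp|<1/4\}$. Suppose $J$ had weight above $k^{-1/2}$. Cover the
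unit ball of $E$ by $9^k$ balls of radius $1/4$. One ball contains the
projections onto $E$ of a subset of $J$ of weight at least $20^{-k}$. Two normals
in this subset have squared distance at most $1/2$, hence inner product at least
$3/4$. All other inner products are at least $-1/3$, so
\[
 Q(l)\ge400^{-k}(3/4)^l-3^{-l}\ge3^{-l},
\]
where we used $(9/4)^{10}>400$. This contradiction shows that
$\sum_{j\in J}p_j\le k^{-1/2}$.

\emph{Choose the directions.}
For $j\in J$ take $\vv q_j=\vv e_j$. These indices contribute at most $\|S\|$ to
$\sum_jp_j\|\partial_{\vv q_j}S\|$. For $j\notin J$ take
$\vv q_j=\vv e_j^\perp/|\vv e_j^\perp|^2$, which has length at most four. Then
\[
 \sum_{j\notin J}p_j\|\partial_{\vv q_j}S\|^2
 \le256\sum_jp_j\E\ip{\vv e_j^\perp}{\nabla S}^2
 \le\frac{256}k\E|\nabla S|^2\le256\|S\|^2.
\]
By Cauchy--Schwarz these indices contribute at most $16\|S\|$.
\end{proof}

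\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Solve the relaxation to additive accuracy $d^{-2}$. Choose a constant $\eta>0$
with $(1-2\eta)(\aGW+\tau)\ge\aGW+\tau/2$, and run the update on $\G$ with the
pairs from Lemma~\ref{lem:spread}. By Theorem~\ref{thm:master}, the expected
value is at least
\[
 \sum_{C\in\G}w_C\Bigl(\aGW s_C+\frac c{d\sqrt{\log\log d}}\Bigr)
 +\sum_{C\notin\G}w_C\bigl(\aGW+\tau/2\bigr)s_C
\]
for an absolute $c>0$. Since $s_C\le1$ and $\opt\ge1/2$, this proves the theorem
for large $d$. Smaller degrees are covered by increasing $d$.
\end{proof}

\section{Matching Hardness from Correlated Neighborhoods}\label{sec:hard}

Fix a symmetric multilinear payoff $P:[-1,1]^2\to[0,1]$. A \emph{star} is a
random tuple $(A_0,A_1,\dots,A_m)$ of points in a set $\mathcal A$, with center
$A_0$ and $m$ leaves. With $J$ uniform in $\{1,\dots,m\}$, we require
$(A_0,A_J)$ and $(A_J,A_0)$ to have the same law. The concave function
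$\psi(s)=(1-s^2)^{3/4}$ measures how far $s$ is from $\pm1$. It satisfies
$1-s^2\le\psi(s)\le2(1-|s|)^{3/4}$. For $f:\mathcal A\to[-1,1]$, define
\begin{gather*}
 \val(f)=\E P\bigl(f(A_0),f(A_J)\bigr),\qquad\Psi_1(f)=\E\psi(f(A_0)),\\
 \Psi_2(f)=\E\Bigl[\psi(f(A_0))\Bigl(\psi(f(A_J))
 +\Bigl(\frac1m\sum_{j=1}^mf(A_j)\Bigr)^2\Bigr)\Bigr].
\end{gather*}
For an assignment $\vv x$ to a graph, $\val(\vv x)$ is the average of $P$ over
the edges.

\subsection{Reducing the Degree}

The error in the next lemma vanishes with $\Psi_1$, apart from the term $\delta$.
It is smaller still when the leaves nearly cancel at the centers where $f$ is
fractional. Say that a star on a finite set has \emph{size} at most $N$ if
$|\mathcal A|\le N$ and some integer $N_0\le N$ is a common denominator for the
law of $A_0$ and for all conditional laws given $A_0$.

\begin{lemma}[Degree reduction]\label{lem:reduce}
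Fix integers $L,m\ge1$ and a small $\delta>0$. Given a star with
$\Pr[A_0=A_J]\le\delta$, we can sample, in time polynomial in its size, a simple
graph of degree at most $Lm$ whose vertices form clouds indexed by $\mathcal A$.
With probability at least $0.9$, every assignment $\vv x$ and its vector $f$ of
cloud averages satisfy
\[
 |\val(\vv x)-\val(f)|\lesssim
 \sqrt{\Psi_1(f)\Psi_2(f)/L}+\Psi_1(f)L^{-3/4}+\delta.
\]
\end{lemma}

\begin{proof}
\emph{Build the graph.}
Draw a center $a$ with the law of $A_0$, and then $L$ independent stars
conditioned on that center. Create $n=KN_0^{L+1}$ vertices, one for each outcome
with multiplicity proportional to its probability. Here $K$ is a sufficiently
large polynomial in the size. A vertex belongs to the cloud of its center $a$.
For each of its $Lm$ leaves $b$ it has a half-edge of type $(a,b)$.

The type of a uniform half-edge has the law of $(A_0,A_J)$, and all averages over
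$(a,b)$ below use this law. By symmetry, the types $(a,b)$ and $(b,a)$ are
equally numerous. For $a\ne b$, join them by independent uniform bijections.
Discard the types $(a,a)$ and all parallel edges. A type that occurs does so at
least $K$ times, so the expected fraction of parallel edges is at most
$(Lm)^2/(K-1)$. With probability $0.99$, the discards change all averages by
$O(\delta)$, and we ignore them.

The average label over all half-edges is $\E f(a)$. It remains to compare the
average product of labels over the edges with $\E f(a)f(b)$.

\emph{Estimate the mean over the bijections.}
Write $f_{ab}=f(a)+\xi_{ab}$ for the average label on half-edges of type $(a,b)$.
Fix $a$ and a function $\varphi$ on $\mathcal A$. For a uniform vertex $v$ of
cloud $a$, let $Z_l$ be the average of $\varphi$ on the leaves of its $l$th star.
The $Z_l$ are independent and identically distributed, and
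\begin{equation}\label{eq:cloud}
 \E[\xi_{ab}\varphi(b)\mid a]
 =\E_v\Bigl[(x_v-f(a))\,\frac1L\sum_{l=1}^L(Z_l-\E Z_l)\Bigr].
\end{equation}
First take $\varphi(b)=\xi_{ab}$. Since $\E Z_1^2\le\E[\xi_{ab}^2\mid a]$,
Cauchy--Schwarz gives $\E[\xi_{ab}^2\mid a]\le(1-f(a)^2)/L$. Hence
$\E\xi_{ab}^2\le\Psi_1/L$.

Next take $\varphi=f$. As $\E_v|x_v-f(a)|=1-f(a)^2$, the first factor on the
right of \eqref{eq:cloud} has $L^{4/3}$ norm $O(\psi(f(a)))$. The second has
fourth moment at most $3(\E Z_1^2)^2/L^2+16/L^3$. Apply H\"older's inequality,
and then Cauchy--Schwarz over $a$. Since
$\E f_{ab}f_{ba}-\E f(a)f(b)=2\E\xi_{ab}f(b)+\E\xi_{ab}\xi_{ba}$, we obtain
\[
 |\E f_{ab}f_{ba}-\E f(a)f(b)|\lesssim\sqrt{\Psi_1\Psi_2/L}+\Psi_1L^{-3/4}.
\]

\emph{Control the fluctuations.}
Let $p_a=(1-|f(a)|)/2\le\psi(f(a))$ be the fraction of cloud $a$ that carries its
minority label. The corresponding fraction $p_{ab}$ of type $(a,b)$ is at most
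$p_a+|\xi_{ab}|/2$. Therefore
\[
 \nu:=\E p_{ab}p_{ba}\le\Psi_2+2\Psi_1/\sqrt L.
\]
Fix $\vv x$. The number $H_{ab}$ of edges joining the minorities of clouds $a$
and $b$ is hypergeometric. The sum of the label products between these clouds
deviates from its mean by $\pm4(H_{ab}-\E H_{ab})$. The moment generating
function of $H_{ab}$ is at most that of the corresponding
binomial~\cite{Hoe63}, and the means sum to at most $\nu nLm/2$. By Bernstein's
inequality, the average product over all edges is within
$O(\sqrt{\nu t/(nL)}+t/(nL))$ of $\E f_{ab}f_{ba}$, except with probability
$2e^{-t}$.

The binary entropy of $p_a$ is $O(\psi(f(a)))$. So for an absolute $B$, at most
$\exp(Bn\Psi_1(f))$ assignments have cloud averages $f$. There are at most
$(n+1)^{|\mathcal A|}$ vectors $f$. With $t=n(B\Psi_1(f)+\delta^2)$, the total
failure probability is below $0.01$ for large $K$. The deviation is then
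$O(\sqrt{\nu\Psi_1/L}+\Psi_1/L+\delta)$, which is within the stated bound.
\end{proof}

\subsection{From Unique Games to Gaussian Stars}

Let $\mathcal X$ be the law of bits $(X_0,\dots,X_m)\in\{\pm1\}^{m+1}$ that have a
common mean in $(-1,1)$. Its \emph{Gaussian star} $(G_0,\dots,G_m)$ consists of
jointly Gaussian standard vectors in $\mathbb R^D$. The $D$ coordinates are
independent, and each has the correlation matrix of $\mathcal X$. For
$F:\mathbb R^D\to[-1,1]$, we evaluate $\val$, $\Psi_1$ and $\Psi_2$ on this star.

We use the invariance principle~\cite{MOO10,Mos10,IM12} in the following form.
Fix $\mathcal X$, numbers $\epsilon,\delta>0$, and a continuous test function on
$[-1,1]^{m+1}$. There is $\iota>0$, independent of $D$, with this property. Let
$h=T_{1-\epsilon}h'$, where $h':\{\pm1\}^D\to[-1,1]$ and $T_{1-\epsilon}$ averages
over resampling each bit with probability $\epsilon$. Let $F$ be the multilinear
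polynomial of $h$ in the standardized bits, truncated to $[-1,1]$. If all
influences of $h$ are at most $\iota$, then the test function has the same mean,
up to $\delta$, at $(h(\vv X_j))_j$ under $\mathcal X^{\otimes D}$ and at
$(F(G_j))_j$.

\begin{lemma}[Long-code stars]\label{lem:ug}
Assume UGC, and fix $\mathcal X$ and $\delta>0$. For stars of polynomial size
with $\Pr[A_0=A_J]\le\delta$, it is NP-hard to distinguish the following cases.
\begin{enumerate}
\item[(i)] Some $f:\mathcal A\to\{\pm1\}$ has
$\val(f)\ge\E P(X_0,X_J)-O(\delta)$.
\item[(ii)] For every $f:\mathcal A\to[-1,1]$ there is a random function
$F:\mathbb R^D\to[-1,1]$ with $\val(f)\le\E\val(F)+O(\delta)$ and
$\Psi_i(f)\le2\,\E\Psi_i(F)+O(\delta)$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run the reduction of~\cite{KKMO07} with $m+1$ queries. Start from a biregular
Unique Games instance on $U\cup W$ with $D$ labels, in which either a $1-\delta$
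fraction of the edges or only a sufficiently small fraction can be satisfied.
Put $\mathcal A=W\times\{\pm1\}^D$ and fix a rational $\epsilon\in(0,\delta]$.
Draw $u\in U$ and $(\vv X_0,\dots,\vv X_m)\sim\mathcal X^{\otimes D}$.
Independently for each $j$, choose a neighbor $v_j$ of $u$, resample each bit of
$\vv X_j$ with probability $\epsilon$, and permute the coordinates by the
bijection of the edge $uv_j$. The point $A_j$ consists of $v_j$ and this string.

Two bits with equal means are exchangeable, so the star is symmetric. We may take
$D$ large, and then the resampling ensures $\Pr[A_0=A_J]\le\delta$. In the first
case, dictator functions give (i).

Consider the second case. Given $u$ and the $\vv X_j$, the points $A_j$ are
independent. The conditional mean of $f(A_j)$ is $h_u(\vv X_j)$, where $h_u$ is
the average of the permuted functions $T_{1-\epsilon}f(v,\cdot)$ over the
neighbors $v$ of $u$. Evaluate the three functionals of $h_u$ on the star
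$(\vv X_j)_j$. Multilinearity gives $\val(f)=\E_u\val(h_u)$, and concavity gives
$\Psi_1(f)\le\E_u\Psi_1(h_u)$. The conditional variance of $f(A_j)$ is at most
$\psi(h_u(\vv X_j))$, so also $\Psi_2(f)\le2\,\E_u\Psi_2(h_u)$.

If $h_u$ has a coordinate of influence above $\iota$, then by convexity the
matching coordinate of $T_{1-\epsilon}f(v,\cdot)$ has influence at least
$\iota/2$ for an $\iota/2$ fraction of the neighbors $v$. Each $v$ has
$O(1/(\epsilon\iota))$ such coordinates. If this happened for a $\delta$ fraction
of $u$, choosing labels among these coordinates would satisfy an
$\Omega(\delta\epsilon\iota^2)$ fraction of the edges, which we may exclude. For
all other $u$ the invariance principle applies to the three functionals. This
gives (ii).

Finally, with $D$ fixed, replace $\mathcal X$ by a rational law with equal means,
so close that the star changes by at most $\delta$ in total variation and still
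has $\Pr[A_0=A_J]\le\delta$. Biregularity then makes the size polynomial.
\end{proof}

\subsection{Biased Bits Whose Votes Cancel}

The following construction shows that the number of exceptions in
Lemma~\ref{lem:skew} has the right order, even for true distributions.

\begin{lemma}[A cancelling group]\label{lem:design}
For $t\ge2$ and $m=2^t$, there are random signs $\epsilon_1,\dots,\epsilon_m$ of
mean $\rho_*$ whose correlation matrix $R$ satisfies
\[
 \beta^2:=\frac2{\pi m^2}\sum_{j,k}\arcsin R_{jk}\lesssim\frac1{m\sqrt{\log t}}.
\]
\end{lemma}

\begin{proof}
Let $\chi:\mathbb R/\mathbb Z\to\{\pm1\}$ equal $-1$ exactly on an arc of length
$(1-\rho_*)/2$. For integers $a\ne0$, put $w_a=|\hat\chi(a)|^2/(1-\rho_*^2)$.
These numbers form a symmetric probability distribution. Its entropy $H$ is
finite because $w_a=O(a^{-2})$. The function $1-\sum_aw_ae^{2\pi ia\theta}$ is a
symmetric probability density whose $a$th Fourier coefficient is $-w_a$.

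Draw $\theta_1,\dots,\theta_t$ from this density and $\theta_0$ uniformly, all
independently. For $j\in\{0,1\}^t$, put
$\epsilon_j=\chi(\theta_0+\sum_hj_h\theta_h)$. If $|j-k|$ denotes Hamming
distance, then $R_{jk}=\sum_aw_a(-w_a)^{|j-k|}$. For odd $l$, let
$W=w_{a_1}\cdots w_{a_l}$, with $a_1,\dots,a_l$ drawn independently from $w$. Then
\[
 \sum_kR_{jk}^l=\E\sum_k(-W)^{|j-k|}=\E(1-W)^t
 \le e^{-\sqrt t}+\Pr[W<t^{-1/2}].
\]
Since $\E\log(1/W)=lH$, Markov's inequality bounds this by $O(l/\log t)$. It is
also at most one. The series for $\arcsin$ now gives
\[
 m\beta^2\lesssim\sum_{l\ge1}l^{-3/2}\min\{1,l/\log t\}
 \lesssim(\log t)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Max-Cut}

Take $P(x,y)=(1-xy)/2$, and write $\rho=\rho_*$ and
$\vartheta=\frac2\pi\arcsin\rho$. Then $\aGW=(1+\vartheta)/(1+\rho)$. Define
$\mathcal X$ by an independent uniform sign $X_0$ and $X_j=-X_0\epsilon_j$, with
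the signs of Lemma~\ref{lem:design}. Its Gaussian star is
\[
 G_j=-\bigl(\rho G_0+\sqrt{1-\rho^2}\,G'_j\bigr),
\]
where the $G'_j$ have correlations $R$ and are independent of $G_0$. Let $T$ be
the Gaussian noise operator at correlation $\rho$. It is positive semidefinite.

We use two results about functions $h:\mathbb R^D\to[-1,1]$. By Borell's
inequality~\cite{Bor85,MN15}, the $\pm1$-valued indicator of a halfspace
maximizes $\ip h{Th}$ among functions of the same mean. By
\cite[Corollary~1.9]{MN15}, if $\E h=0$ and $\ip h{Th}\ge\vartheta-\delta$, then
$h$ is within $O(\delta^c)$ in $L^1$ of such an indicator. The constants do not
depend on $D$.

\begin{lemma}[The cost of fractional values]\label{lem:gauss}
There is $\kappa\in(0,1/4]$ with the following property. If
$F:\mathbb R^D\to[-1,1]$ has $\val(F)=(1+\vartheta-\ell)/2$, then $\ell\ge0$,
\[
 \Psi_1(F)\lesssim\sqrt\ell,\qquad\text{and}\qquad
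 \Psi_2(F)\lesssim\beta^2\sqrt\ell+\ell^{1/2+\kappa}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\E F$, $F^\dagger(x)=-F(-x)$, and
$\mathcal B(h,h')=\ip h{Th'}-\E h\,\E h'$. Note that $\ell\le2$. The Hermite
expansion gives
\begin{equation}\label{eq:deficit}
 \vartheta-\ell=\ip F{TF^\dagger}\le\mathcal B(F,F)-\mu^2.
\end{equation}
Let $|h|\le1$, and let $t$ be the threshold of a halfspace with the same mean.
Borell's inequality and \eqref{eq:cov} give
$\mathcal B(h,h)\le\vartheta e^{-t^2/2}$. Enclosing a square in a disk gives
$(\E h)^2\le1-e^{-t^2}\le2(1-e^{-t^2/2})$. Hence
\begin{equation}\label{eq:star}
 \|h\|_*^2:=\mathcal B(h,h)+\tfrac\vartheta2(\E h)^2\le\vartheta.
\end{equation}
In particular, \eqref{eq:deficit} implies $\mu^2\le\ell$.

\emph{Write $F$ as a mixture of Boolean functions.}
For $s$ uniform in $[-1,1]$, let $F_s=\sgn(F-s)$, so that $\E_sF_s=F$. The norm
$\|\cdot\|_*$ comes from an inner product. By \eqref{eq:deficit} and
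\eqref{eq:star},
\[
 \E_s\|F_s-F\|_*^2=\E_s\|F_s\|_*^2-\|F\|_*^2\le\ell.
\]
We have $\psi(F)=\E_s[\psi'(s)(F_s-F)]$, and $\psi'$ is square integrable. Thus
$\ip{\psi(F)}{T\psi(F)}\lesssim\|\psi(F)\|_*^2\lesssim\ell$. By Cauchy--Schwarz,
every $h\in L^2$ satisfies
\begin{equation}\label{eq:dual}
 \ip{\psi(F)}{Th}\lesssim\sqrt\ell\,\ip h{Th}^{1/2}\le\sqrt\ell\,\|h\|.
\end{equation}
The choice $h=1$ bounds $\Psi_1$. The choice $h=\psi(F^\dagger)$ bounds the first
term of $\Psi_2$ by $O(\ell)$.

\emph{Locate the fractional values.}
With $h=\sgn(TF-\mu)$, \eqref{eq:deficit} and \eqref{eq:star} give
\[
 \E\bigl[(1-|F|)\,|TF-\mu|\bigr]\le\mathcal B(h,F)-\mathcal B(F,F)\le\ell.
\]
Using Jensen's inequality and $|\mu|\Psi_1\lesssim\ell$, we obtain
\begin{equation}\label{eq:locate}
 \E\bigl[\psi(F)\,|TF|\bigr]\lesssim\ell^{3/4}.
\end{equation}

\emph{Compare with the vote of a halfspace.}
The function $h=(F-\mu)/(1+|\mu|)$ has mean zero and
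$\ip h{Th}\ge\vartheta-O(\sqrt\ell)$, so it is close to a halfspace. That
halfspace is nearly balanced, and we may translate it to the origin. This gives
$F_\star(x)=\sgn\ip{\vv e}x$ and a constant $\kappa\in(0,1/4]$ with
$\|F-F_\star\|=\|F^\dagger-F_\star\|\lesssim\ell^\kappa$. Put
\[
 Z=-\frac1m\sum_jF(G_j)=\frac1m\sum_jF^\dagger(-G_j),\qquad
 Z_\star=\frac1m\sum_jF_\star(G'_j).
\]
Then $Z_\star$ is independent of $G_0$, and $\E Z_\star^2=\beta^2$ by
\eqref{eq:cov}. Given $G_0$, the difference $F_\star(-G_j)-F_\star(G'_j)$ has
constant sign and mean $TF_\star(G_0)$. Therefore, as functions of $G_0$,
\[
 \E\bigl[|Z-Z_\star|\bigm|G_0\bigr]\le T|F^\dagger-F_\star|+|TF_\star|
 \le T|F^\dagger-F_\star|+T|F-F_\star|+|TF|.
\]
Finally, $Z^2\le Z_\star^2+2|Z-Z_\star|$. By \eqref{eq:dual} and
\eqref{eq:locate},
$\E[\psi(F(G_0))Z^2]\lesssim\beta^2\sqrt\ell+\ell^{1/2+\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
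Take $t=\lceil\sqrt{\log d}\,\rceil$, $m=2^t$, $L=\lfloor d/m\rfloor$ and
$\delta=d^{-2}$. Apply Lemma~\ref{lem:reduce} to the star from
Lemma~\ref{lem:ug}. In case (i), label each cloud unanimously. Then $\Psi_1=0$,
and the cut has value at least $(1+\rho)/2-O(\delta)$.

In case (ii), take any cut $\vv x$, its cloud averages $f$, and the associated
random function $F$. Put $\bar\ell=\E\ell+\delta$. Lemma~\ref{lem:gauss} and
Jensen's inequality give $\Psi_1(f)\lesssim\bar\ell^{1/2}$ and
$\Psi_2(f)\lesssim\beta^2\bar\ell^{1/2}+\bar\ell^{1/2+\kappa}$. Hence
\begin{align*}
 \val(\vv x)-\frac{1+\vartheta}2
 &\le-\frac{\bar\ell}2+O\Bigl(\frac{\beta\bar\ell^{1/2}
   +\bar\ell^{(1+\kappa)/2}}{L^{1/2}}+\frac{\bar\ell^{1/2}}{L^{3/4}}+\delta\Bigr)\\
 &\lesssim\frac{\beta^2}L+L^{-1/(1-\kappa)}+L^{-3/2}+\delta,
\end{align*}
where the second line maximizes over $\bar\ell$. Since $L=d^{1-o(1)}$,
Lemma~\ref{lem:design} bounds the total by $O(1/(d\sqrt{\log\log d}))$. The
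quotient of the values in the two cases is thus at most
$\aGW+O(1/(d\sqrt{\log\log d}))$. If $B$ is large enough, repeated runs of an
algorithm with the stated ratio would distinguish the cases.
\end{proof}

\subsection{Max 2-SAT}\label{sec:sat}

Here one leaf per star suffices. Let $X_0,X_1$ have mean $u$ and product moment
$-1+2u$, so their correlation is $r=-(1-u)/(1+u)$. Let
\[
 P(x,y)=\bigl(3-xy+\Delta(x+y)\bigr)/4.
\]
This is the payoff of two clauses with weights $(1\pm\Delta)/2$. We use the
following fact from Austrin's analysis~\cite{Aus07}, whose constant was
identified with $\aLLZ$ in~\cite{BHZ24}. For suitable $u\simeq0.1625$ and
$\Delta\simeq0.367$, the supremum $s_*$ of $\val$ over the functions
$\sgn(x-t)$ on the one-dimensional Gaussian star equals $\aLLZ\,\E P(X_0,X_1)$.

\begin{lemma}\label{lem:sat}
If $F:\mathbb R^D\to[-1,1]$ has $\val(F)=s_*-\ell$, then $\ell\ge0$ and
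$\Psi_1(F)\lesssim\sqrt\ell$.
\end{lemma}

\begin{proof}
\emph{Rearrange.}
At negative correlation, parallel halfspaces minimize
$\Pr[G_0\in A,\,G_1\in A']$ among sets of given
measures~\cite{Bor85}, \cite[Theorem~1.1]{MN15}. Apply this to all pairs of
superlevel sets of $F$. The nondecreasing function of one variable with the same
law as $F$ then has the same $\Psi_1$ and at least the same value. So assume that
$F$ is nondecreasing on $\mathbb R$.

Let $F_\star=\sgn(x-t)$ have the same mean, allowing $t=\pm\infty$, and let $T$
be the noise operator at correlation $r$. Both $-TF$ and $\varphi=-TF_\star$ are
nondecreasing. The difference $F_\star-F$ has mean zero and the sign of $x-t$.
Hence
\[
 4\ell\ge4\bigl(\val(F_\star)-\val(F)\bigr)=\ip{F_\star-F}{\varphi-TF}
 \ge\E\bigl[(1-|F|)\,|\varphi-\varphi(t)|\bigr]\ge0.
\]

\emph{Integrate near the threshold.}
The case $F=0$ shows that $s_*\ge3/4$. As $t\to\pm\infty$, $\val(F_\star)$ tends
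to $(1\mp\Delta)/2<0.7$. So either $\ell\ge0.05$, and there is nothing to prove,
or $|t|=O(1)$. In the latter case
$|\varphi(x)-\varphi(t)|\gtrsim\upsilon(x):=\min\{1,|x-t|\}$. H\"older's
inequality gives
\[
 \E(1-|F|)^{3/4}\le\Pr[\upsilon<\sqrt\ell\,]
 +\bigl(\E[(1-|F|)\upsilon]\bigr)^{3/4}
 \bigl(\E\bigl[\upsilon^{-3}\ind{\upsilon\ge\sqrt\ell\,}\bigr]\bigr)^{1/4}
 \lesssim\sqrt\ell
\]
for $\ell>0$. If $\ell=0$, then $|F|=1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Apply Lemmas~\ref{lem:ug} and~\ref{lem:reduce} with $m=1$,
$L=\lfloor d/2\rfloor$ and $\delta=d^{-2}$. Place the two clauses on every edge,
with weights rounded to within $\delta$. In case (i), the optimum is at least
$\E P(X_0,X_1)-O(\delta)$. In case (ii), define $\bar\ell$ as before. By
Lemma~\ref{lem:sat} and $\Psi_2\le2\Psi_1$, every assignment has value at most
\[
 s_*-\bar\ell+O\Bigl(\sqrt{\bar\ell/L}+\delta\Bigr)\le s_*+O(1/d).
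\]
The quotient of the two values is at most $\aLLZ+O(1/d)$.
\end{proof}

\paragraph{Limits for the general theorems.}
The nearly tight clauses of Max 2-SAT are reasonable in the sense
of~\cite{GHL26}, so this language is regular near equality at
$\aLLZ$~\cite{Gho26}. Under the assumptions of Theorem~\ref{thm:hard}, the gain in
Theorem~\ref{thm:ratio} therefore cannot exceed $O(1/d)$.

The gain in Theorem~\ref{thm:add} cannot even reach $\Omega(1/d)$. Suppose that
theorem held with gain $\Gamma w_{\rm bin}$. The collection $\G$ of
Section~\ref{sec:cut} is regular by \eqref{eq:Y}. If the edges outside $\G$ carry
a $\Gamma/4$ fraction of the SDP value, hyperplane rounding has ratio
$\aGW+\Omega(\Gamma)$. Otherwise the supposed algorithm, run on $\G$ alone, has
this ratio. Theorem~\ref{thm:hard}(a) then forces
$\Gamma=O(1/(d\sqrt{\log\log d}))$.

\end{document}
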